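# The optimal loss in dispersive estimates on conic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal exponent of loss in the pointwise dispersive estimates for the Schrödinger and wave equations on every metric cone of dimension $n\ge3$. It is given by the regularity of the volume of broken geodesics in the cross section, and no admissibility condition is needed. The same exponent is optimal at bounded frequencies on asymptotically conic manifolds. For $n=3$ we express it through the Jacobi equation. We also show that the exponent of Jia and Zhang, half the maximal multiplicity of conjugate points, can be positive and optimal only when geodesics focus to infinite order, and that their admissibility condition cannot simply be deleted.

## 1. Introduction

### 1.1. The setup

On a curved space, refocusing of geodesics slows the decay of waves. Our purpose is to compute the exact amount of this loss on conic spaces.

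Let $(Y,h)$ be a closed connected Riemannian manifold of dimension $d=n-1\ge2$, and put $\alpha=(n-2)/2$. On the cone $X_0=(0,\infty)_r\times Y$ with metric $dr^2+r^2h$, let $P$ be the Friedrichs extension of $\Delta+r^{-2}V_0(y)$. Here $\Delta\geq0$, and $V_0$ is smooth and real. As in [JZ2], we assume
$$\nu:=(\Delta_h+V_0+\alpha^2)^{1/2}\ge\alpha .$$

We also consider asymptotically conic manifolds $X$. Outside a compact set their metric is $dr^2+r^2h(1/r)$, where $h(x)$ is smooth up to $x=0$ and $h(0)=h$. We extend $r$ to a positive function on $X$. In this case $P=\Delta+V$, where $V$ is smooth and real, and $r^2V$ is smooth in $(1/r,y)$ with boundary value $V_0$. We assume that $P$ has no non-positive eigenvalue and no zero resonance.

For $\kappa\ge0$, the estimates in question are
$$|e^{itP}(z,z')|\le C|t|^{-n/2}\Big(1+\frac{rr'}{|t|}\Big)^{\kappa} \tag{$S_\kappa$}$$
and, for all $\varphi\in C_c^\infty(0,\infty)$ and $\Lambda>0$,
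$$\|\varphi(\sqrt P/\Lambda)e^{it\sqrt P}\|_{L^1\to L^\infty}\le C_\varphi\Lambda^n(1+\Lambda|t|)^{-\frac{n-1}2+\kappa}.\tag{$W_\kappa$}$$

Let $\mathfrak F$ and $\mathfrak F^\circ$ be the largest multiplicities of conjugate points along geodesics of $Y$ of length $\le\pi$ and $<\pi$, respectively. Jia and Zhang [JZ2, Theorems 1.1 and 1.5] obtain both estimates on $X_0$ with $\kappa=\mathfrak F/2$. Under an admissibility condition on geodesics of length $\pi$, they obtain $\kappa=\mathfrak F^\circ/2$. Their weight $\langle z\rangle\langle z'\rangle$ gives the same statement as $rr'$, by scaling. On non-trapping $X$ their indices also count conjugate points in the interior.

### 1.2. The focusing exponent and main results

Fix an integer $N\ge2$ with $4/\sqrt N<\operatorname{inj}(Y)$, and let $D=(N-1)d$. For $p=(y,y')\in Y^2$ and $\theta=(y_1,\dots,y_{N-1})\in Y^{N-1}$, set $y_0=y'$, $y_N=y$, and
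$$L(p,\theta)=\Big(N\sum_{i=0}^{N-1}\operatorname{dist}(y_i,y_{i+1})^2\Big)^{1/2},\qquad \mathcal V_p(s)=\operatorname{vol}\{\theta:L(p,\theta)\le s\}.$$
Thus $L^2$ is the energy of a broken geodesic from $y'$ to $y$. Write $\nabla_\eta f(s)=f(s)-f(s-\eta)$.

**Definition 1.1.** The *focusing exponent* $\kappa_Y$ is the infimum of those $\kappa\ge0$ such that, for each $s_1>0$,
$$|\nabla_\eta^D\mathcal V_p(s)|\le C\,\eta^{D/2-\kappa}(\pi-s)^{-\alpha-\kappa}\qquad(p\in Y^2,\ \ s_1\le s-D\eta<s<\pi).\tag{$V_\kappa$}$$

This definition involves only the distance and the volume of $Y$.

**Theorem 1.1 (The optimal loss on cones).** *On every cone $X_0$, the estimates $(S_\kappa)$ and $(W_\kappa)$ hold for $\kappa>\kappa_Y$. Both fail for $0\le\kappa<\kappa_Y$.*

In particular, $\kappa_Y$ does not depend on $N$, and the loss does not depend on $V_0$.

**Theorem 1.2 (Asymptotically conic manifolds).** *Let $X$ have cross section $Y$, with trapping allowed, and let $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)\neq0$. The estimate $(S_\kappa)$ for $\chi(P)e^{itP}$ and the estimate $(W_\kappa)$ for $\Lambda\le1$ hold if $\kappa>\kappa_Y$. Both fail if $0\le\kappa<\kappa_Y$. For $\kappa>\kappa_Y$ we also have*
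$$\|\chi(P)e^{itP}\|_{L^1\to L^\infty}\lesssim|t|^{-n/2+\kappa},\qquad|t|\ge1.\tag{1.1}$$
*If $X$ is non-trapping, the cutoff may be omitted from $(S_\kappa)$ in any region $r+r'\le A|t|$.*

Hence interior conjugate points do not affect the long-time exponent. For example, $\kappa_Y=0$ for the unit sphere, by Theorem 1.1 applied to $\mathbb R^n$. So asymptotically Euclidean manifolds have no power loss in (1.1).

When $Y$ is a surface with curvature $K$, let $j(s,\omega)$ solve
$$j''+Kj=0,\qquad j(0)=0,\quad j'(0)=1$$
along the geodesic with initial unit vector $\omega$.

**Theorem 1.3 (Dimension three).** *Let $n=3$. Let $\mu_Y\in[0,\infty]$ be the infimum of those $\mu>0$ such that, for each $s_1>0$, there is $c>0$ with*
$$\max_{\omega\in I}|j(s,\omega)|\ge c\,(\pi-s)^{1+\mu}|I|^\mu\tag{1.2}$$
*for all $s\in[s_1,\pi)$ and all arcs $I$ of unit tangent circles of $Y$. Then*
$$\kappa_Y=\frac12-\frac1{\mu_Y+2}.$$

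We next relate $\kappa_Y$ to caustics in any dimension. The function $L$ is smooth on $\{0<L<4\}$. Its critical points in $\theta$ are the equally subdivided geodesics $\gamma$ from $y'$ to $y$, and there $L$ equals the length $|\gamma|$. The nullity of its Hessian is the multiplicity $k(\gamma)$ of conjugacy [M, §16].

Near $\gamma$, the splitting lemma writes $L$ as a non-degenerate quadratic form plus a function $g(p,x)$ of the remaining variables $x\in\mathbb R^{k}$. If $k\ge1$, let $m(\gamma)\in[3,\infty]$ be the order of vanishing of $g(p,\cdot)-|\gamma|$ at $\gamma$. The *uniform caustic index* $\beta(\gamma)$ is the infimum of those $\kappa$ for which
$$\sup_p\Big|\int e^{i\tau L}a(p,\theta)\,d\theta\Big|=O(\tau^{\kappa-D/2})\qquad(\tau\to\infty)$$
holds for all smooth $a$ supported in some neighbourhood of $\gamma$.

**Theorem 1.4 (Comparison with caustics).** *We have*
$$\sup_{|\gamma|<\pi}\beta(\gamma)\le\kappa_Y\le\sup_{|\gamma|\le\pi}\beta(\gamma).\tag{1.3}$$
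*Moreover $\beta(\gamma)=0$ if $k=0$, and otherwise*
$$k\Big(\frac12-\frac1m\Big)\le\beta(\gamma)\le\frac k2-\frac1m.\tag{1.4}$$
*Consequently $\mathfrak F^\circ/6\le\kappa_Y\le\mathfrak F/2$. If $\mathfrak F\ge1$, then $\kappa_Y<\mathfrak F/2$ unless some geodesic of length $\le\pi$ has $k=\mathfrak F$ and $m=\infty$.*

The function $\ell\mapsto\sup_{|\gamma|\le\ell}\beta(\gamma)$ is monotone. Hence (1.3) consists of equalities for all but countably many dilations of $h$. The unit sphere shows that the second inequality can be strict. The first can be strict too.

**Theorem 1.5 (Focusing at length $\pi$).** *For $n\ge7$ there are smooth metrics on $\mathbb S^{n-1}$, arbitrarily close to the round metric, such that*
$$\mathfrak F^\circ(\mathfrak F^\circ+1)\le4(n-1)\qquad\text{and}\qquad\kappa_Y=\frac{n-2}2>\frac{\mathfrak F^\circ}2 .$$

Without admissibility, the estimate with exponent $\mathfrak F^\circ/2$ can therefore fail by a power larger than $\frac{n-2}2-\sqrt n$.

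**Remark 1.1.** We make no claim at the endpoint $\kappa=\kappa_Y$. On asymptotically conic manifolds we do not determine the loss at high frequencies, where the interior geometry enters.

### 1.3. Strategy of the proof

We compare every estimate with a bound for $e^{-is\nu}$ on $Y$, weighted at $s=\pi$. The function $\mathcal V_p(s)$ is the kernel of an elliptic Fourier integral operator with the same canonical relation as the wave group. So its regularity is equivalent to that bound.

The propagator on the cone is an oscillatory integral in $s$ of the wave group. The main observation is that, for fixed endpoints, the wave kernel at frequency $\tau$ is concentrated on a set of times of measure $O(\tau^{\epsilon-1})$, however degenerate the caustic is. We may therefore take absolute values in this integral. For the converse, we recover the wave group by averaging the propagator.

### 1.4. Literature review and related problems

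Ford [F] proved the lossless estimate on two-dimensional cones. Jia and Zhang [JZ1] proved it for $n\ge3$ when the conjugate radius of $Y$ exceeds $\pi$. Taira [T] treated round spheres, and showed that the loss $(n-2)/2$ occurs for radii less than one, apart from a discrete set of radii. The closest work is [JZ2], which first bounded the loss for general $Y$. Section 4 uses the description of the spectral measure from [GHS], as [JZ2] does.

The caustic index is due to Arnold; see [AGV], and [Du] for uniform estimates. Broken geodesics come from Morse theory [M]. Our use of o-minimality is inspired by the stationary set method of Basu, Guo, Zhang and Zorin-Kranich [BGZZ]. The lower bounds in Section 5 are of Knapp type, and the dimension count in Section 6 goes back to Weinstein [We].

### 1.5. Organization of the paper

Section 2 treats the wave group on $Y$. Theorem 1.1 is proved in Section 3, except for the upper bound for waves. That bound and Theorem 1.2 are proved in Section 4. Section 5 proves Theorems 1.3 and 1.4, and Section 6 proves Theorem 1.5.

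## 2. The wave group on the cross section

In this section we express $\kappa_Y$ through $e^{-is\nu}$. Below, $\|\cdot\|$ is the supremum of the modulus of the kernel of an operator on $Y$. We take $\tau\ge1$, while $\epsilon>0$ is arbitrarily small and $M$ is arbitrarily large. The local Weyl law gives
$$\|G(\nu)\|\lesssim\tau^{d}\sup|G|\qquad\text{if }\operatorname{supp}G\subset[0,C\tau].\tag{2.1}$$
Note that $d=2\alpha+1$.

### 2.1. Comparison with broken geodesics

For $\varphi\in C_c^\infty(0,\infty)$ put
$$U_\tau^\varphi(s)=\varphi(\nu/\tau)e^{-is\nu},\qquad F_\tau^{a,\varphi}(s;p)=\tau^{\alpha+1+D/2}\iint e^{i\tau\sigma(L-s)}\varphi(\sigma)a(p,\theta)\,d\sigma\,d\theta,$$
where $a$ ranges over a bounded subset of $C_c^\infty(\{0<L<4\})$. We regard $F_\tau^{a,\varphi}(s)$ as an operator on $Y$. Fourier inversion gives
$$\int e^{i\xi s}F_\tau^{a,\varphi}(s;p)\,ds=2\pi\tau^{\alpha+D/2}\varphi(\xi/\tau)\int e^{i\xi L}a\,d\theta.\tag{2.2}$$

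The $\sigma$-integral equals $\check\varphi(\tau(L-s))$, where $\check\varphi$ is a Schwartz function with all moments zero. Modulo $O(\tau^{-\infty})$, only the values of $a$ near $\{L=s\}$ matter. We may thus allow $a\equiv1$ in the next lemma.

**Lemma 2.1.** *Let $s$ range over a compact subset of $(0,4)$, and let $\tilde\varphi\in C_c^\infty(0,\infty)$ equal one near $\operatorname{supp}\varphi$. Then*
$$F_\tau^{a,\varphi}(s)=B\,U_\tau^{\tilde\varphi}(s)+O(\tau^{-\infty}),\qquad U_\tau^\varphi(s)=B'F_\tau^{1,\tilde\varphi}(s)+O(\tau^{-\infty}),$$
*where $B$ and $B'$ have kernels $O(\tau^d(1+\tau\operatorname{dist})^{-d-1})$, uniformly in $s$.*

*Proof.* We first check that, at a critical point $\gamma$,
$$d_{y',\theta}L\ \text{ and }\ d_{y',\theta}\partial_{\theta_i}L\ \ (1\le i\le D)\ \text{ are linearly independent.}\tag{2.3}$$
Suppose that $c\,dL+d(v\cdot\partial_\theta L)=0$ in these variables. The $\theta$-component shows that $v$ is given by a Jacobi field $Z$ vanishing at both ends. The $y'$-component is a non-zero multiple of $c\dot\gamma(0)+\dot Z(0)$. The two summands are orthogonal, so $c=0$ and $Z=0$.

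Thus $\sigma(L-s)$ is a non-degenerate phase with $D+1$ phase variables. By the first variation formula, it parametrizes bijectively the graph of the time-$s$ Hamilton flow of $|\xi|_h$.

Hence $F_\tau^{a,\varphi}(s)$ and $U_\tau^\varphi(s)$ are compactly microlocalized semiclassical Fourier integral operators of order zero, with parameter $1/\tau$, associated with this graph. The operators $F_\tau^{1,\tilde\varphi}(s)$ and $U_\tau^{\tilde\varphi}(s)$ are elliptic where $\tilde\varphi(|\xi|)\ne0$. Composing with their microlocal inverses gives compactly microlocalized pseudodifferential operators $B,B'$ of order zero [GS]. Such operators have the stated kernel bounds. ∎

### 2.2. Concentration in time

**Lemma 2.2.** *Uniformly in $p$ and in intervals $I\subset\mathbb R$,*
$$\int_I|F_\tau^{a,\varphi}(s;p)|\,ds\lesssim\tau^{\epsilon-1}\sup_{s\in I}|F_\tau^{a,\varphi}(s;p)|+1.$$

*Proof.* The integrand decreases rapidly for $|s|\ge5$. It suffices to show that it is $O(1)$ outside a set of measure $O(\tau^{\epsilon-1})$.

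Fix $p$, work in a chart for $\theta$, absorb the density into $a$, and assume that $a$ is real. Cover its support by $O(\tau^{\epsilon/2})$ non-overlapping cubes $Q$ of side $\tau^{-\epsilon/(2D)}$. On each cube replace $L$ and $a$ by Taylor polynomials $L_Q$ and $a_Q$. If their degree is large in terms of $\epsilon$, this changes $F_\tau^{a,\varphi}$ by $O(1)$. The contribution of $Q$ is now
$$-\tau^{\alpha+2+D/2}\int\check\varphi'(\tau(s'-s))G(s')\,ds',\qquad G(s')=\int_{Q\cap\{L_Q\le s'\}}a_Q\,d\theta=O(1).$$

Parametric integrals of semialgebraic functions are definable in $\mathbb R_{\rm an,exp}$ [CM, Theorem 1.3], and this structure is o-minimal [DMM]. We apply this with the cube and the coefficients as parameters. Cell decomposition [vdD] gives a finite set $E_Q$, of cardinality bounded in terms of $D,\epsilon,M$, with the following property. On each component of $\mathbb R\setminus E_Q$, the derivatives $G^{(i)}$, $i\le M$, are continuous, monotone and of constant sign.

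On one side of $s$, we then have $|G^{(i)}|\ge|G^{(i)}(s)|$ throughout an interval of length $\operatorname{dist}(s,E_Q)$. Taking an $i$-th difference of $G$ in that interval yields
$$|G^{(i)}(s)|\lesssim\operatorname{dist}(s,E_Q)^{-i}.$$

Suppose that $\operatorname{dist}(s,E_Q)\ge\tau^{\epsilon/2-1}$. Then $G(s')$ differs from its Taylor polynomial of degree $M-1$ at $s$ by $O((\tau^{1-\epsilon/2}|s'-s|)^M)$, for all $s'$. Since the moments of $\check\varphi'$ vanish, $Q$ contributes $O(\tau^{\alpha+1+D/2-M\epsilon/2})$. Take $M$ large and sum over $Q$. The excluded values of $s$ have total measure $O(\tau^{\epsilon-1})$. ∎

### 2.3. The weighted bound

We say that $(U_\kappa)$ holds if, for each $\varphi$ and each $s_1>0$,
$$\|U_\tau^\varphi(s)\|\lesssim\tau\Big(\frac\tau{\pi-s}\Big)^{\alpha+\kappa},\qquad s_1\le s<\pi.\tag{$U_\kappa$}$$
By Lemma 2.1, this implies the same bound for all $F_\tau^{a,\varphi}$, and it follows from that bound for all $F_\tau^{1,\varphi}$. With $\delta=\pi-s$, (2.1) gives
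$$\|U_\tau^\varphi(s)\|\lesssim\tau^{2\alpha+1}=\tau(\tau/\delta)^\alpha(\tau\delta)^\alpha.\tag{2.4}$$
So $(U_\alpha)$ always holds, and $(U_\kappa)$ is automatic when $\tau\delta\le1$.

**Corollary 2.1.** *We always have*
$$\int_{\mathbb R}|F_\tau^{a,\varphi}(s;p)|\,ds\lesssim\tau^{2\alpha+\epsilon}.\tag{2.5}$$
*If $(U_\kappa)$ holds, then for $0<\delta<\pi-s_1$,*
$$\int_{-\infty}^{\pi-\delta}|F_\tau^{a,\varphi}(s;p)|\,ds+\int_{s_1}^{\pi-\delta}|U_\tau^\varphi(s;p)|\,ds\lesssim\tau^\epsilon(\tau/\delta)^{\alpha+\kappa}.\tag{2.6}$$

*Proof.* The bounds for $F$ follow from Lemmas 2.1 and 2.2, with (2.1) and $(U_\kappa)$ respectively. They pass to $U$ because the bound for the kernel of $B'$ is independent of $s$. ∎

**Proposition 2.1.** *$\kappa_Y$ is the infimum of those $\kappa\ge0$ for which $(U_\kappa)$ holds.*

*Proof.* Assume $(U_\kappa)$. We may take $\kappa\le\alpha<D/2$. A Littlewood–Paley decomposition in $s$, with bump function $\varphi$, gives
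$$\mathcal V_p=\mathcal V_{\rm low}+2\operatorname{Re}\sum_{\tau=1,2,4,\dots}\mathcal V_\tau,$$
where $\mathcal V_{\rm low}$ has bounded derivatives. The measure $d\mathcal V_p$ is the push-forward of $d\theta$ by $L$. Therefore
$$\partial_s^l\mathcal V_\tau=\tau^{l-\alpha-1-D/2}F_\tau^{1,\varphi_l},\qquad\varphi_l(\sigma)=(2\pi)^{-1}(-i\sigma)^{l-1}\varphi(\sigma).$$
Taking $l=0$ and $l=D$, we obtain
$$|\nabla_\eta^D\mathcal V_\tau(s)|\lesssim\min(1,\tau\eta)^D\,\tau^{\kappa-D/2}(\pi-s)^{-\alpha-\kappa}.$$
Summation over $\tau$ gives $(V_\kappa)$.

Conversely, assume $(V_\kappa)$ and fix $\varphi$. Let $\eta=c/\tau$, with $c$ so small that $e^{ic\sigma}\ne1$ on $\operatorname{supp}\varphi$. Put $\psi(\sigma)=-i\sigma\varphi(\sigma)(1-e^{ic\sigma})^{-D}$. Then
$$F_\tau^{1,\varphi}(s;p)=\tau^{\alpha+2+D/2}\int\check\psi(\tau(s'-s))\,\nabla_\eta^D\mathcal V_p(s')\,ds'.$$
Suppose that $\tau\delta\ge\tau^\epsilon$. Since $\mathcal V_p$ is bounded, the region $|s'-s|\ge\frac12\min(s_1,\delta)$ contributes $O(\tau^{-\infty})$. On the remaining region, $(V_\kappa)$ gives the bound $\tau(\tau/\delta)^{\alpha+\kappa}$. When $\tau\delta\le\tau^\epsilon$ we use (2.4). This proves $(U_{\kappa+\alpha\epsilon})$. ∎

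## 3. The dispersive estimate for the Schrödinger equation

In this section we work on $X_0$. Let $\rho=rr'/(2|t|)$. Separation of variables and Schläfli's integral give (see [JZ1, §2])
$$|e^{itP}(z,z')|=(2|t|)^{-n/2}\rho^{-\alpha}|A_\rho(\nu)(y,y')|,$$
$$A_\rho(\nu)=e^{-i\pi\nu/2}J_\nu(\rho)=\frac1{2\pi}\int_\Gamma e^{-i\rho\cos s-i\nu s}\,ds.\tag{3.1}$$
Here $\Gamma$ is the polygonal path through $-\pi-i\infty$, $-\pi$, $\pi$, $\pi-i\infty$.

For bounded $\rho$, the inequality $|J_\nu(\rho)|\le(\rho/2)^\nu/\Gamma(\nu+1)$ and (2.1) give $\|A_\rho(\nu)\|\lesssim\rho^\alpha$. So $(S_\kappa)$ is equivalent to $\|A_\rho(\nu)\|\lesssim\rho^{\alpha+\kappa}$ for large $\rho$.

### 3.1. The upper bound

**Proposition 3.1.** *$(U_\kappa)$ implies $(S_{\kappa+\epsilon})$.*

*Proof.* Take $4s_1<\min(1,\operatorname{inj}Y)$. Let $\chi_0\in C_c^\infty(-2s_1,2s_1)$ be even and equal to one on $[-s_1,s_1]$. Split $A_\rho=A^0+A^1$ by inserting $\chi_0$ and $1-\chi_0$ in (3.1).

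*Short times.* Up to a bounded function, the Hadamard parametrix [H, §17.4] writes $\cos(s\nu)(y,y')$ as a finite sum of terms
$$u_l(y,y')\,|s|\,\chi_+^{l-\alpha-1}\big(s^2-\operatorname{dist}(y,y')^2\big),\qquad l\ge0,$$
where $u_l$ is bounded and $\chi_+^b(w)=w_+^b/\Gamma(b+1)$. In the variable $w=s^2$, the function $\chi_0e^{-i\rho\cos s}$ is smooth on $[0,\infty)$, has fixed support, and has $i$-th derivative $O(\rho^i)$. Pairing it with one of these terms takes a fractional derivative of order at most $\alpha$. Thus $\|A^0(\nu)\|\lesssim\rho^\alpha$.

*Low frequencies.* For $\nu\le2\rho^{1/2}$, van der Corput's lemma gives $|A^1(\nu)|\lesssim\rho^{-1/2}$. Here we use the second derivative near $\pm\pi$ and on the vertical rays, and the first derivative elsewhere. By (2.1), these frequencies contribute $O(\rho^{(d-1)/2})=O(\rho^\alpha)$.

*The ends of the contour.* Decompose the other frequencies using $\varphi(\nu/\tau)$, where $\operatorname{supp}\varphi\subset[\frac12,2]$ and $\tau=2^l\rho^{1/2}$, $l\ge1$. Put $\delta=\tau/(8\rho)$. Let $\chi_\delta$ be a cutoff at scale $\delta$ which equals one on the vertical rays and for $\pi-|s|\le\delta$, and vanishes for $\pi-|s|\ge2\delta$.

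On its support, the phase $\phi=-\rho\cos s-\nu s$ satisfies
$$|\phi'|\gtrsim\tau+\rho|\sin s|,\qquad|\phi^{(i)}/\phi'|\lesssim1+\rho/\tau\quad(i\ge2).$$
Each integration by parts along $\Gamma$ therefore gains $\tau^{-1}(1+\rho/\tau)\lesssim\rho^{1/2}/\tau$. No boundary terms arise at the corners, because the integrand is holomorphic there.

The integral of $|\chi_\delta e^{i\phi}|$ is $O(\delta+\tau^{-1})=O(\tau/\rho)$. So this part of the multiplier is $O((\tau/\rho)(\rho^{1/2}/\tau)^{d+2})$. By (2.1) its kernel is $O(\rho^{d/2}/\tau)$, and the sum over $\tau$ is $O(\rho^\alpha)$.

*The main term.* What remains is supported in $s_1\le|s|\le\pi-\delta$, which forces $\tau\lesssim\rho$. The kernels of $U_\tau^\varphi(\pm s)$ are complex conjugates. By (2.6), the remaining terms are bounded by
$$\sum_{\tau\lesssim\rho}\int_{s_1}^{\pi-\delta}|U_\tau^\varphi(s;p)|\,ds\lesssim\sum_{\tau\lesssim\rho}\tau^\epsilon\rho^{\alpha+\kappa}\lesssim\rho^{\alpha+\kappa+\epsilon}.\qquad∎$$

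### 3.2. Optimality

**Proposition 3.2.** *On $X_0$, each of $(S_\kappa)$ and $(W_\kappa)$ implies $(U_\kappa)$.*

*Proof.* Let $s\in[s_1,\pi)$ and $\delta=\pi-s$. By (2.4) we may assume $\tau\delta\ge1$. Choose an even bump function $\phi$, supported very near $0$, with $\hat\phi\ne0$ on $\operatorname{supp}\varphi$. Let $f(s')$ be either $\tau\phi(\tau(s'-s))$ or $\tau\phi'(\tau(s'-s))$, and put
$$C_f=\int_0^\pi f(s')\cos(s'\nu)\,ds'.$$
The two choices give $\hat\phi(\nu/\tau)\cos(s\nu)$ and $(\nu/\tau)\hat\phi(\nu/\tau)\sin(s\nu)$. Operators $G(\nu/\tau)$ with $G\in C_c^\infty(0,\infty)$ are uniformly bounded on $L^\infty$. It therefore suffices to prove
$$\|C_f\|\lesssim\tau(\tau/\delta)^{\alpha+\kappa}.\tag{3.2}$$
Since $\tau\delta\ge1$, $f$ is a smooth bump of height $\tau$ and width $\delta/\tau$ as a function of $\cos s'$, and also as a function of $2\sin(s'/2)$.

Assume $(S_\kappa)$. Extend $f(\arccos x)$ by zero and write it as $\int g(\rho)e^{-i\rho x}d\rho$. Then
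$$|g(\rho)|\lesssim\delta(1+|\rho|\delta/\tau)^{-M}.$$
Put $A_{-\rho}=\overline{A_\rho}$. Since $\cos s'\le-1$ on the vertical rays, (3.1) gives $C_f=\pi\int g(\rho)A_\rho(\nu)\,d\rho$. The bound $\|A_\rho(\nu)\|\lesssim(1+|\rho|)^{\alpha+\kappa}$ now yields (3.2).

Assume $(W_\kappa)$. By the uniform boundedness principle, its constant is uniform on bounded sets of $\varphi$. Define $H\in C_c^\infty(0,2)$ by $H(2\sin(s'/2))=f(s')$, and let
$$G(\lambda)=\int H(R)J_0(\lambda R)R\,dR.$$
Macdonald's integral [Wa, §13.46] states that
$$\int_0^\infty J_0\big(2\lambda\sin\tfrac{s'}2\big)J_\nu(\lambda)^2\lambda\,d\lambda=\frac{\cos\nu s'}{\pi\sin s'},\qquad0<s'<\pi.$$
Hence $C_f/\pi$ is the kernel of $G(\sqrt P)$ at $r=r'=1$.

Frequencies $\lambda\le2$ contribute $O(\delta)$. For $\lambda\ge1$ and $t=2\sin(s/2)\sim1$, the asymptotics of $J_0$ give
$$G(\lambda)=\sum_\pm e^{\pm it\lambda}b_\pm(\lambda),\qquad|(\lambda\partial_\lambda)^ib_\pm|\lesssim\delta\lambda^{-1/2}(1+\lambda\delta/\tau)^{-M}.$$
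Applying $(W_\kappa)$ to each dyadic piece gives the total $\delta(\tau/\delta)^{n/2+\kappa}$, which is (3.2). ∎

Propositions 2.1, 3.1 and 3.2 prove Theorem 1.1, except for the validity of $(W_\kappa)$ when $\kappa>\kappa_Y$.

## 4. The wave equation and asymptotically conic manifolds

In this section we decompose the spectral measure $dE(\lambda)$ of $\sqrt P$. On $X_0$ we allow all $\lambda>0$, and on $X$ we take $0<\lambda\le\lambda_0$ with $\lambda_0$ fixed. By symmetry we assume $r\ge r'$.

### 4.1. The spectral measure

We call
$$\lambda^{n-1}e^{\pm i\lambda R}b(\lambda),\qquad|(\lambda\partial_\lambda)^ib|\le C_i(1+\lambda R)^{-\frac{n-1}2},$$
a *spherical wave* of radius $R\ge0$.

We use the following result of Guillarmou, Hassell and Sikora [GHS, Theorems 3.9, 3.10 and 5.1], recalled in [JZ2, §§3–4]. The kernel of $dE(\lambda)$ is a Legendre distribution associated with a conic pair $(L^{\rm bf},L^\#)$ depending only on $Y$. Its orders are $-\frac12$ at $L^{\rm bf}$, $\frac{n-2}2$ at $L^\#$, and $\frac{n-1}2$ at the side faces. Under our hypotheses it is conormal, and vanishes to order $n-1$, at the zero-energy faces. Its leading term as $\lambda\to0$, with $\lambda r$ and $\lambda r'$ fixed, is the spectral measure of $X_0$.

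Such a distribution can be written using any non-degenerate parametrizations [MZ, HV]. The Legendrian $L^{\rm bf}$ is the geodesic relation of $X_0$, so we may choose them explicitly. Put
$$R(s)=(r^2+r'^2-2rr'\cos s)^{1/2},\qquad\Psi(b)=r+r'+\int_0^b\Big(\arcsin\frac vr+\arcsin\frac v{r'}\Big)dv.$$

- Over short geodesics of $Y$, use $\pm R(\operatorname{dist}(y,y'))$ away from the diagonal. Near the diagonal use $\langle\exp_{z'}^{-1}z,\omega\rangle$, with $\omega$ a unit vector for the conic metric. Stationary phase in $\omega$ gives spherical waves, as in [HZ, Proposition 1.5].
- Over lengths in a compact subset of $(0,\pi)$, use $\pm R(L)$.
- Near length $\pi$, use $\pm\big(\Psi(r'u)+r'u(L-\pi)\big)$, with $u\ge0$ small. Its critical value in $u$ is $\pm R(L)$.

The last two parametrizations are non-degenerate, including at $r'/r=0$ and $u=0$, by (2.3). The terms associated with $L^\#$ alone, and those rapidly decreasing in $\lambda r'$, are also spherical waves.

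Thus $dE(\lambda)$ is a finite sum of spherical waves and of the following terms or their conjugates:
$$\lambda^{n-1}(\lambda r)^{-\frac{n-1}2}(\lambda r')^{\frac D2}\int e^{i\lambda R(L)}a\,d\theta,\tag{4.1}$$
$$\lambda^{n-1}(\lambda r)^{-\frac{n-1}2}(\lambda r')^{\frac{D+1}2}\iint e^{i\lambda(\Psi(r'u)+r'u(L-\pi))}u^{\alpha+\frac D2}a\,d\theta\,du.\tag{4.2}$$
The amplitudes remain bounded under repeated application of $\partial_p$, $\partial_\theta$, $\lambda\partial_\lambda$ and $u\partial_u$. In (4.1) we have $\lambda r'\gtrsim1$, and $L$ lies in a compact subset of $(0,\pi)$. In (4.2) we have $\lambda r'u\gtrsim1$, $u$ is small, and $L$ is near $\pi$.

**Proposition 4.1.** *Assume $(U_\kappa)$. For $\lambda\sim\Lambda$, each of (4.1) and (4.2) is an integral of spherical waves of radii $R\sim r$ against a measure of total variation $O((\Lambda r')^{\kappa+\epsilon})$.*

*Proof.* Put $\rho=\Lambda r'$. In (4.2), localize to $u\sim\delta$. There are $O(\log(2+\rho))$ dyadic values of $\delta$. Expanding the amplitude in a Fourier series in $\lambda/\Lambda$ and $u/\delta$, we may suppose that it is the product of a bump function $\zeta$ of these variables and a function $a(p,\theta)$.

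For (4.1), choose $\chi_1\in C_c^\infty(0,\pi)$ equal to one on $L(\operatorname{supp}a)$. On its support, $R\sim r$ and $R'\sim r'$, while $R-r$ and all its derivatives are $O(r')$. So the Fourier transform of $\chi_1e^{i\lambda(R-r)}$ is negligible outside $\xi\sim\rho$. For suitable $\varphi$, (2.2) gives
$$\rho^{D/2}\int e^{i\lambda R(L)}a\,d\theta=\frac{\rho^{-\alpha}}{2\pi}\int e^{i\lambda R(s)}\chi_1(s)F_\rho^{a,\varphi}(s;p)\,ds+e^{i\lambda r}O(\rho^{-\infty}).$$
The factor $O(\rho^{-\infty})$ is stable under $\lambda\partial_\lambda$. The claim follows from (2.6).

For (4.2), put $\tau=\rho\delta$. By (2.2), the localized term has the form
$$\lambda^{n-1}(\lambda r)^{-\frac{n-1}2}\rho^{-\alpha}\int F_\tau^{a,\varphi}(s;p)\,I(\lambda,s)\,ds,\qquad I=\rho^{1/2}\int e^{i\lambda(\Psi(r'u)+r'u(s-\pi))}\zeta\,du.$$
With $u=\delta w$, the phase of $I$ is $\lambda(r+r')+\lambda r'\delta^2\phi(w)$. Here $\phi''\sim1$, the higher derivatives of $\phi$ are bounded, and $\phi'+(\pi-s)/\delta\sim1$.

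If $\pi-s\sim\delta$, stationary phase shows that $I$ is $e^{i\lambda R(s)}$ times a bounded symbol in $\lambda$. Otherwise $|\phi'|\sim1+|\pi-s|/\delta$. Integration by parts then shows that $I$ is $e^{i\lambda(r+r')}$ times a symbol of size $(1+\rho\delta^2)^{-M}$.

By (2.6), the range $s\le\pi-c\delta$ has total mass $O(\tau^\epsilon\rho^\kappa)$. By (2.5), the remaining range has mass at most a constant times
$$\rho^{-\alpha}\tau^{2\alpha+\epsilon}(1+\rho\delta^2)^{-M}=\tau^\epsilon(\rho\delta^2)^\alpha(1+\rho\delta^2)^{-M}\lesssim\tau^\epsilon.$$
Summing over $\delta$ finishes the proof. ∎

### 4.2. Proof of Theorems 1.1 and 1.2

*Upper bounds.* Consider a spherical wave localized smoothly to $\lambda\sim\Lambda$. Its integral against $e^{it\lambda}$ is
$$O\big(\Lambda^n(1+\Lambda R)^{-\frac{n-1}2}(1+\Lambda\big||t|-R\big|)^{-M}\big).$$
Its integral against $e^{it\lambda^2}$ is $O(|t|^{-n/2})$ when $\Lambda\sim R/|t|$, by van der Corput's lemma. For other $\Lambda$ it is $O(\Lambda^n(1+\Lambda^2|t|+\Lambda R)^{-M})$. These bounds give the estimates with no loss for a single spherical wave.

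Let $\kappa>\kappa_Y$. For the terms (4.1) and (4.2), Propositions 2.1 and 4.1 introduce a factor $(1+\Lambda r')^\kappa\lesssim(1+\Lambda R)^\kappa$. This proves $(W_\kappa)$ and completes the proof of Theorem 1.1.

For the Schrödinger equation, the non-stationary pieces sum to $O(|t|^{-n/2})$. There are boundedly many stationary pieces, and they satisfy
$$\Lambda r'\sim rr'/|t|,\qquad\Lambda r'\lesssim\Lambda^2|t|.$$
This proves $(S_\kappa)$ for $\chi(P)e^{itP}$, and also (1.1).

*Removing the cutoff.* Let $X$ be non-trapping. By [HW, Corollary 1.2], for $\lambda\ge1$ the kernel of $dE(\lambda)$ is a superposition of exponentials $e^{i\lambda R}$ with $|R|\lesssim r+r'$, multiplied by symbols in $\lambda$ of polynomial growth in $\lambda,r,r'$. Suppose that $r+r'\le A|t|$, and take $\chi=1$ on a sufficiently long interval. Integration by parts in $\lambda$ then gives $(1-\chi(P))e^{itP}(z,z')=O(|t|^{-\infty})$.

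*Optimality.* Let $P_0$ denote the operator on $X_0$. For $f\in C_c^\infty(X_0)$, put $f_T(r,y)=T^{-n/2}f(r/T,y)$.

By the statement about the leading term in Section 4.1, the spectral measure of $T^2P$ at $f_T$ converges to that of $P_0$ at $f$ on compact subsets of $(0,\infty)$, as $T\to\infty$. The total masses converge as well, and the limit is carried by $(0,\infty)$. So the measures converge weakly. By polarization,
$$\langle\chi(P)e^{iT^2tP}f_T,\tilde f_T\rangle\longrightarrow\chi(0)\langle e^{itP_0}f,\tilde f\rangle.$$
The analogous limit holds for $\varphi(T\sqrt P/\Lambda)e^{iTt\sqrt P}$. Both estimates are scale invariant, so they pass to $X_0$. Theorem 1.1 then forces $\kappa\ge\kappa_Y$. ∎

## 5. Computation of the focusing exponent

In this section we evaluate the infimum in Proposition 2.1 in geometric terms.

### 5.1. Proof of Theorem 1.3

Here $\alpha=\frac12$. As a function of $y$, the kernel $U_\tau^\varphi(s)(y,y')$ is a Lagrangian distribution on the image of $T_{y'}^*Y\setminus0$ under the flow. Near each point of this Lagrangian, there are coordinates $x$ on $Y$ in which it is a graph over the dual variable [H, Theorem 21.2.16].

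After a finite microlocal partition, uniform for $s\in[s_1,\pi]$ and $y'\in Y$, the pieces are
$$\tau^2\iint e^{i\tau\sigma(x_1+x_2\eta-\psi(\eta))}b(\sigma,\eta)\,d\sigma\,d\eta+O(\tau^{-\infty}).\tag{5.1}$$
Here $\eta$ is a coordinate on the unit tangent circle at $y'$, and $b$ is bounded in $C_c^\infty$ with $\sigma\sim1$. The cutoffs are bounded on $L^\infty$. For a fixed $\varphi\ne0$ and large $\tau$, every sufficiently short arc lies in a region where one of the amplitudes is elliptic.

The wave front is the curve $x=(\psi-\eta\psi',\psi')$. Its speed with respect to the initial direction is $|j|$, so $|\psi''|\sim|j|$.

Let $0<\mu<\infty$, $\kappa=\frac12-\frac1{\mu+2}$ and $\delta=\pi-s$.

*Suppose that $(U_\kappa)$ holds.* It suffices to prove (1.2) for short arcs $I$. Let $\eta_0$ be the centre of $I$, let $j_I=\max_I|j|$, and let $\tau$ be large with $\tau j_I|I|^2\le1$. Apply to (5.1) the Fourier multiplier whose value at $\xi=\tau\sigma(1,\eta)$ is
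$$\zeta\Big(\sigma,\frac{\eta-\eta_0}{|I|}\Big)\,b^{-1}\,e^{i\tau\sigma(\psi(\eta)-\psi(\eta_0)-\psi'(\eta_0)(\eta-\eta_0))},$$
where $\zeta\ge0$ is a bump function localizing to $I$ and to the elliptic set of $b$.

In the linear coordinates $(\sigma,\sigma(\eta-\eta_0)/|I|)$, this multiplier has bounded support and bounded $C^2$ norm. It is therefore uniformly bounded on $L^\infty(\mathbb R^2)$. Evaluating at the point of the front with parameter $\eta_0$ gives
$$\tau^2|I|\lesssim\tau(\tau/\delta)^{1/2+\kappa},\qquad\text{that is,}\qquad(\delta|I|)^{\mu+2}\lesssim\delta/\tau.$$
This excludes $j_I=0$. The choice $\tau=(j_I|I|^2)^{-1}$ then gives (1.2).

*Suppose that (1.2) holds.* We may assume that $\tau$ is large and $\tau\delta\ge1$. Put $v=\delta(\tau/\delta)^{-2\kappa}$, so that $v\ge\tau^{-3}$.

On intervals of length $\tau^{-\epsilon}$, the function $\psi''$ is within $v/2$ of a polynomial of bounded degree. Thus the range of $\eta$ splits into $O(\tau^\epsilon)$ intervals, on each of which either $|\psi''|\ge v/2$ or $|\psi''|\le2v$.

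An interval of the first kind contributes $O((\tau v)^{-1/2})$ to the $\eta$-integral, by van der Corput's lemma. An interval of the second kind has length $O(\delta^{-1}(v/\delta)^{1/\mu})$, by (1.2). Both quantities equal $\tau^{-1}(\tau/\delta)^{1/2+\kappa}$. Hence $(U_{\kappa+\epsilon})$ holds.

Since $(U_{1/2})$ always holds, Proposition 2.1 gives the formula, including the cases $\mu_Y=0$ and $\mu_Y=\infty$. ∎

### 5.2. Proof of Theorem 1.4

Assume $(U_\kappa)$, and let $a\in C_c^\infty(\{0<L<\pi\})$. Then (2.2) and (2.6) give $\int e^{i\tau L}a\,d\theta=O(\tau^{\kappa+\epsilon-D/2})$. This proves the first inequality in (1.3).

Now let $\kappa$ exceed the last quantity in (1.3). A finite partition of unity gives an amplitude $a$, equal to one near $\{s_1\le L\le\pi\}$, with $\int e^{i\tau L}a\,d\theta=O(\tau^{\kappa-D/2})$. Thus $F_\tau^{a,\varphi}=O(\tau^{\alpha+1+\kappa})$, and $(U_\kappa)$ follows.

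To estimate $\beta(\gamma)$, apply stationary phase in the $D-k$ non-degenerate variables. This gives $\beta=0$ when $k=0$. Otherwise it leaves the factor $\tau^{-(D-k)/2}$ and integrals of the form
$$\mathcal I(p)=\int_{\mathbb R^k}e^{i\tau g(p,x)}\chi_1(x)\,dx.$$
If $m<\infty$, van der Corput's lemma in a direction with non-zero $m$-th derivative gives $O(\tau^{-1/m})$. If $m=\infty$ we use the trivial bound. This proves the upper bound in (1.4).

For the lower bound, take a finite $m$ with $3\le m\le m(\gamma)$, and let $\chi_1$ have small support with $\chi_1(0)=1$. By (2.3), we may restrict $p$ to a $k$-dimensional slice, with coordinates centred at $\gamma$, in which $\partial_p\partial_xg(0,0)$ is the identity. Substitute $p=\tau^{-1+1/m}v$ and $x=\tau^{-1/m}\eta$. Then
$$\tau\big(g(p,x)-g(p,0)\big)\longrightarrow g_m(\eta)+v\cdot\eta,$$
where $g_m$ is the Taylor term of degree $m$ of $g(0,\cdot)$.

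For bounded $v$, the $v$-gradient of the left side has size comparable to $|\eta|$, and its higher $v$-derivatives are $O(|\eta|)$. Let $\phi\in C_c^\infty(\mathbb R^k)$. Integration by parts in $v$ and dominated convergence give
$$\tau^{k/m}\int\phi(v)e^{-i\tau g(p,0)}\mathcal I(p)\,dv\longrightarrow\int e^{ig_m(\eta)}\hat\phi(-\eta)\,d\eta.$$
The limit is non-zero for some $\phi$. Hence $\sup_p|\mathcal I(p)|\gtrsim\tau^{-k/m}$, which proves (1.4).

Finally, $\beta$ is upper semicontinuous by its definition. So it attains its supremum on the compact set of conjugate geodesics of length at most $\pi$. The remaining assertions follow from (1.3) and (1.4). ∎

## 6. Focusing at length $\pi$

In this section we prove Theorem 1.5 by a category argument, with $V_0=0$.

Let $h_0$ be the round metric on $\mathbb S^d$, and fix a great circle $\Sigma$. Let $\mathcal M$ consist of the metrics in a small open $C^\infty$ neighbourhood of $h_0$ that agree with $h_0$ to infinite order along $\Sigma$. This is a separable metrizable Baire space. For its metrics, geodesics of length at most $\pi$ are embedded arcs. Arcs of $\Sigma$ of length less than $\pi$ have no conjugate points, and geodesic arcs not contained in $\Sigma$ meet it in a finite set.

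**Lemma 6.1.** *For a residual set of metrics in $\mathcal M$, we have $\mathfrak F^\circ(\mathfrak F^\circ+1)\le4d$.*

*Proof.* Parametrize geodesics by $\gamma(t)=\exp(t\xi)$, where $0\le t\le1$ and $\xi\in TY$. Fix $h\in\mathcal M$ and $\xi_0$ not tangent to $\Sigma$, with $0<|\xi_0|_h<\pi$. Let $\mathcal K$ be the space of Jacobi fields vanishing at both ends of its geodesic $\gamma$.

For $(\xi,h')$ near $(\xi_0,h)$, the multiplicity is the nullity of a symmetric form $S(\xi,h')$ on $\mathcal K$, namely the Schur complement in the Hessian of $L^2$. Let $q$ be supported away from $\Sigma$, with $q=dq=0$ on $\gamma$. Then $\gamma$ remains a geodesic for $e^{\varepsilon q}h$, and differentiating the energy gives
$$\partial_\varepsilon S(\xi_0,e^{\varepsilon q}h)(Z,Z)\big|_{\varepsilon=0}=|\gamma|^2\int_0^1\operatorname{Hess}q\,(Z,Z)\,dt.$$

Concentrate $q$ near a point $\gamma(t_0)\notin\Sigma$, with $0<t_0<1$, that is not conjugate to $\gamma(0)$. The map $Z\mapsto Z(t_0)$ embeds $\mathcal K$ in the normal space. So these variations span all symmetric forms on $\mathcal K$.

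Hence there are finitely many $q_i$ such that
$$\varepsilon\longmapsto S\big(\xi,e^{\sum\varepsilon_iq_i}h'\big)$$
is a submersion near $0$ for all $(\xi,h')$ in a neighbourhood $B\times\mathcal U$ of $(\xi_0,h)$. We take $B$ to be a closed ball, which has dimension $2d$.

Forms of nullity $k$ constitute a submanifold of codimension $k(k+1)/2$. If this exceeds $2d$, then for almost every small $\varepsilon$ no $\xi\in B$ has multiplicity $k$. The metrics in $\mathcal U$ for which some $\xi\in B$ has $k(k+1)>4d$ thus form a relatively closed, nowhere dense set. Countably many such neighbourhoods cover all the pairs $(\xi_0,h)$. ∎

**Lemma 6.2.** *For a residual set of metrics in $\mathcal M$, we have $\kappa_Y=\alpha$.*

*Proof.* For $0\le\kappa<\alpha$ and $C>0$, let $\mathcal E_{\kappa,C}$ be the set of metrics for which $\|A_\rho(\nu)\|\le C\rho^{\alpha+\kappa}$ for all $\rho\ge1$. This set is closed, because $\Delta_h$ depends continuously on $h$ in the resolvent sense. We show that it has empty interior.

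Let $h\in\mathcal M$. Since $h-h_0$ is flat on $\Sigma$, an arbitrarily small change in $C^\infty$ makes $h$ round in a tube about $\Sigma$. As $d\ge3$, this tube contains a great circle $\Sigma'$ disjoint from $\Sigma$. Multiply the metric by $1-\varepsilon\chi_1$, where $\chi_1=1$ near $\Sigma'$ and $\chi_1=0$ near $\Sigma$.

Half of $\Sigma'$ is now a geodesic of length less than $\pi$. It belongs to a $(d-1)$-dimensional family of geodesics with the same endpoints, so it has $k=d-1$ and $m=\infty$. By Theorem 1.4, the new metric has $\kappa_Y=\alpha$. By Theorem 1.1, it lies outside $\mathcal E_{\kappa,C}$.

The union of the sets $\mathcal E_{\kappa,C}$ over rational $\kappa$ and $C$ is therefore meagre. Outside it, Theorem 1.1 gives $\kappa_Y=\alpha$. ∎

Choose a metric in both residual sets. For $n\ge7$ we have $(n-2)(n-1)>4d$, so $\mathfrak F^\circ<n-2=2\kappa_Y$. This proves Theorem 1.5. ∎
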